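\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Richman Games Without Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Richman game, every move is sold at auction. Lazarus, Loeb, Propp and
Ullman proved that each position of a finite game has a critical share of the
money, and that these shares are the unique solution of an averaging equation.
We give a short proof in which one maximum principle, applied to the amounts
the players actually need, yields the critical share, existence and uniqueness
together.
\end{abstract}

\section{Introduction}

A game on a graph with cycles has three possible outcomes: one player wins, the
other wins, or play never stops. David Richman's bidding games have the
pleasant feature that, on a finite graph, the third outcome hardly matters.

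The rules are as follows. Blue and Red each hold some money, and a token stands
on a vertex of a finite directed graph. In each round both players submit
sealed bids, which are nonnegative real numbers that they can afford. The
higher bidder hands that bid to the opponent and pushes the token along an
edge, with a fair coin settling ties. Play stops with a win for Blue if the
token reaches the vertex $b$, and with a win for Red if it reaches the vertex
$r$. Endless play is a win for neither. We call a strategy \emph{winning} if it
wins against all bids and moves of the opponent and all outcomes of the coin.

Lazarus, Loeb, Propp and Ullman \cite{LLPU} (see also \cite{LLPSU}) established
two facts.
\begin{itemize}
\item Each vertex $v$ has a cost $R(v)$ such that Blue has a winning strategy
when his share of the money is above $R(v)$, and Red has one when it is below.
The function $R$ is the unique solution of an averaging equation.
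\item With a share above $R(v)$, Blue can win with probability $1$ even if he
is never told how much Red has.
\end{itemize}
The first is their main theorem, and our purpose is to simplify its proof.

The earlier proofs known to us obtain a solution of the equation and then show
that it governs the game. In \cite{LLPU}, two solutions are built as limits of
iterations, one for each player. They are tied to the game by induction on the
number of moves, and are shown to agree by a lemma on paths of steepest descent
followed by a maximum principle. Finite-horizon approximation remains the usual
tool \cite{AHC,Asadi}. A second route, sketched by Avni and Sadhukhan
\cite[Section 3.1]{AvS}, starts from a solution whose existence must be proved
separately. It builds a strategy from that solution, and must then show that
the strategy brings the game to an end.

We begin instead with the amount that each player needs in order to win. A
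single auction shows that each of these two functions satisfies \emph{half} of
the averaging equation, namely one inequality. That is enough to prove that the
two amounts add up to $1$, and then Red's inequality becomes the missing half
of Blue's equation. The proof has no iteration, fixed point theorem, induction
on time or steepest-descent lemma, and it never follows a strategy beyond its
first move.

Both of our lemmas have antecedents. Lemma~\ref{auction} is the bidding
calculation of \cite{LLPU}. Lemma~\ref{max} is a directed, symmetric form of a
comparison lemma of Le Gruyer \cite{LG}, and its two-stage choice of an
extremal vertex is his idea, as presented by Armstrong and Smart \cite{ArS}.
Substituting that lemma into \cite{LLPU} would shorten the uniqueness proof but
leave the iterations and the induction in place. Our contribution is to apply
it directly to the players' needs, so that those steps disappear as well. The
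general plan of comparing the two players' values is familiar from differential
games \cite{ES}, and the players' separate values are studied for random-turn
games in \cite{PSSW} and for bidding games in \cite{LW}.

Section~\ref{cost} proves the main theorem and deduces the bound of \cite{LLPU}
on the length of play. Section~\ref{other} offers two other readings of the
proof, and Section~\ref{blind} proves the second fact above. No outside result
is used.

\section{The Richman Cost Function}\label{cost}

Throughout, $D$ is a finite directed graph with vertex set $V$ and distinct
\emph{terminal} vertices $b$ and $r$, and every vertex has a path to at least
one terminal. For a function $f$ on $V$ and a nonterminal vertex $v$, write
$f^+(v)$ and $f^-(v)$ for the largest and smallest values of $f$ on the
successors of $v$, and put
\[
\bar f(v)=\frac{f^+(v)+f^-(v)}{2}.
\]
A \emph{Richman cost function} is a function $R\colon V\to[0,1]$ with $R(b)=0$,
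$R(r)=1$, and $R=\bar R$ at every nonterminal vertex. We call $f$
\emph{subaveraging} if $f\le\bar f$ at every nonterminal vertex. Since
$\overline{1-f}=1-\bar f$, the equation $f=\bar f$ says exactly that $f$ and
$1-f$ are both subaveraging.

The following statement combines Theorems 1, 2(1) and 3 and Corollary 5 of the
arXiv version of \cite{LLPU}.

\begin{theorem}\label{main}
The digraph $D$ has exactly one Richman cost function $R$. With the token at
$v$, Blue has a winning strategy if his share of the money is greater than
$R(v)$, and Red has a winning strategy if his share is less than $R(v)$.
\end{theorem}

We need one lemma about money and one about graphs.

\begin{lemma}\label{auction}
Let $f\colon V\to[0,1]$ and $s\ge0$. Suppose that at a nonterminal vertex $v$ a
player holds $\bar f(v)+s$ dollars, bids $(f^+(v)-f^-(v))/2$, and on winning
the auction moves to a successor that minimizes $f$. Then at the next vertex
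$u$ this player holds at least $f(u)+s$ dollars, and strictly more if the
opponent's bid was higher.
\end{lemma}

\begin{proof}
Paying the bid leaves $f^-(v)+s\ge0$. Receiving a bid at least as large gives
at least $f^+(v)+s$, and receiving a larger one gives more.
\end{proof}

\begin{lemma}\label{max}
If $f$ and $g$ are subaveraging, then $f+g$ attains its maximum at a terminal.
\end{lemma}

\begin{proof}
Among the vertices where $f+g$ attains its maximum $M$, let $K$ consist of
those where $f$ is largest. Take a nonterminal $v\in K$, any successor $w$ that
maximizes $f$, and any successor $z$ that maximizes $g$. Since
$f^-(v)\le f(z)$ and $g^-(v)\le g(w)$,
\[
2M=2f(v)+2g(v)\le f(w)+f(z)+g(z)+g(w)\le f(w)+g(w)+M.
\]
So $f+g$ attains $M$ at $w$, and hence $f^+(v)=f(w)\le f(v)$. Together with
$f(v)\le\bar f(v)$, this forces $f^-(v)=f^+(v)=f(v)$. Thus every successor of
$v$ can serve as $w$, and so lies in $K$. Following a path from $K$ to a
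terminal, we find a terminal in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let the total supply be one dollar. Let $\beta(v)$ be the supremum of the
holdings with which Blue has no winning strategy at $v$, or $0$ if there are
none. Define $\rho(v)$ in the same way for Red. Then $\beta(b)=\rho(r)=0$ and
$\beta(r)=\rho(b)=1$.

If Blue holds more than $\bar\beta(v)$ at a nonterminal $v$, then by
Lemma~\ref{auction} he can ensure that he holds more than $\beta(u)$ at the
next vertex $u$, and from there he has a winning strategy. So $\beta$ is
subaveraging, and likewise so is $\rho$. Lemma~\ref{max} gives
$\beta+\rho\le1$. Strict inequality at a vertex would let us divide the dollar
so that both players had winning strategies, which is impossible. Therefore
\[
\rho=1-\beta .
\]
Hence Red has a winning strategy whenever Blue holds less than $\beta(v)$.
Also, $\beta$ and $1-\beta$ are both subaveraging, so $\beta$ is a Richman cost
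function.

Finally, if $R$ is any Richman cost function, Lemma~\ref{max} gives
$R+(1-\beta)\le1$ and $\beta+(1-R)\le1$. So $R=\beta$.
\end{proof}

This completes the proof of the main theorem. In \cite{LLPU} the cost is also
described as a limit, with a bound on the number of moves. To recover these
statements, set $R(b,t)=0$ and $R(r,t)=1$ for all integers $t\ge0$, and for
nonterminal $v$ set
\[
R(v,0)=1,\qquad R(v,t+1)=\overline{R(\cdot,t)}\,(v).
\]
In the next statement the total supply need not be one dollar.

\begin{cor}\label{time}
As $t\to\infty$, $R(v,t)$ decreases to $R(v)$. If Blue holds more than $R(v,t)$
dollars at $v$, then without knowing Red's holding he can ensure that, within
$t$ moves, either the token reaches $b$ or he holds more than one dollar. In
particular, he wins within $t$ moves if the total supply is at most one dollar.
\end{cor}

\begin{proof}
We have $R(\cdot,1)\le R(\cdot,0)$, and the map $f\mapsto\bar f$ is monotone
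and continuous. So $R(\cdot,t)$ decreases to a Richman cost function, which
must be $R$. By using Lemma~\ref{auction} with
$f=R(\cdot,t-1),R(\cdot,t-2),\dots$ in turn, Blue holds more than $R(u,k)$
whenever the token is at $u$ with $k$ of the $t$ moves remaining. If $u=r$, or
if $k=0$ and $u\ne b$, then $R(u,k)=1$.
\end{proof}

\section{Other Interpretations}\label{other}

The proof can be pictured in terms of the \emph{undecided interval}
$[1-\rho(v),\beta(v)]$ of Blue's shares at $v$. This interval lies inside the
average of two intervals belonging to successors of $v$: the one reaching
farthest right and the one reaching farthest left. Choose a longest undecided
interval, and among the longest choose the rightmost. The proof of
Lemma~\ref{max} shows that every successor inherits this same interval. It is
therefore passed along to a terminal, where it is a single point.

The argument also applies when a fair coin, in place of an auction, awards each
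move. Let $1-\beta(v)$ and $1-\rho(v)$ now be the suprema of the winning
probabilities that Blue and Red can guarantee. Conditioning on the first toss
shows that $\beta$ and $\rho$ are subaveraging, and $\beta+\rho\ge1$ because
the players cannot both win. As before, $\beta=R$ and $\rho=1-R$. This is the
probabilistic meaning of the Richman cost found in \cite{LLPU}.

\section{Incomplete Knowledge}\label{blind}

We close with Theorem 6 of \cite{LLPU}. The strategy is essentially the one
given there: Blue plays as though he had exactly the critical share, until Red
overpays. A suitable choice of the unit of money lets Lemma~\ref{auction} do
the bookkeeping.

\begin{theorem}
Blue has a strategy, independent of Red's holding, that wins with probability
$1$ whenever his initial share exceeds the cost of the initial vertex. If $D$
is acyclic, it wins however the ties are broken.
\end{theorem}

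\begin{proof}
Let $v_0$ be the initial vertex, and suppose first that $R(v_0)>0$. Blue
chooses the unit of money so that he holds exactly $R(v_0)$ dollars. By
hypothesis, the total supply is then less than one dollar.

If he ever holds more than the cost of the current vertex $v$, he holds more
than $R(v,t)$ for some $t$, and he switches to the winning strategy of
Corollary~\ref{time}. Until then he plays as in Lemma~\ref{auction} with $f=R$
and $s=0$. Among the successors of least cost he chooses one that minimizes the
distance $d$ to $\{b,r\}$. During this first stage his holding never falls
below the cost of the current vertex, so the token cannot reach $r$. This
settles the acyclic case.

In general we must show that the first stage ends with probability $1$. If
$R^-(v)<R(v)$, Blue's move from $v$ lowers $R$. Otherwise all successors have
cost $R(v)$, and his move preserves $R$ and lowers $d$. So a run of moves by
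Blue never repeats a vertex, and has length less than $|V|$. If Red outbids
him, he gains a surplus by Lemma~\ref{auction} and the stage ends. Now imagine
the coin tossed in every round and consulted only for ties. With probability
$1$ it favors Blue $|V|$ times in a row at some point, and the first stage
cannot outlast such a run.

Suppose finally that $R(v_0)=0$, so that Blue's holding is positive. Every
successor of a nonterminal vertex of cost $0$ has cost $0$, so the token stays
on such vertices and never reaches $r$. At the current vertex $v$, Blue calls
his holding half a dollar and picks $t$ with $R(v,t)<1/2$. By
Corollary~\ref{time} he either wins or more than doubles his money, in which
case he repeats the procedure. The supply is finite, so he eventually wins.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ArS} S.~N. Armstrong and C.~K. Smart, An easy proof of Jensen's
theorem on the uniqueness of infinity harmonic functions, \emph{Calc. Var.
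Partial Differential Equations} 37 (2010), 381--384; arXiv:0906.3325.

\bibitem{Asadi} A.~Asadi, T.~A. Henzinger, E.~Kafshdar Goharshady, P.~Kebis and
K.~Mallik, Generalized bidding games: where bidding and stochastic games meet,
arXiv:2606.29420 (2026).

\bibitem{AHC} G.~Avni, T.~A. Henzinger and V.~Chonev, Infinite-duration bidding
games, \emph{J. ACM} 66 (2019); arXiv:1705.01433.

\bibitem{AvS} G.~Avni and S.~Sadhukhan, Computing threshold budgets in
discrete-bidding games, \emph{TheoretiCS} (2025), Article 5; arXiv:2210.02773.

\bibitem{ES} L.~C. Evans and P.~E. Souganidis, Differential games and
representation formulas for solutions of Hamilton--Jacobi--Isaacs equations,
\emph{Indiana Univ. Math. J.} 33 (1984), 773--797.

\bibitem{LW} U.~Larsson and J.~W\"astlund, Endgames in bidding chess,
arXiv:1703.01624 (2017).

\bibitem{LLPSU} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist and
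D.~H. Ullman, Combinatorial games under auction play, \emph{Games Econom.
Behav.} 27 (1999), 229--264.

\bibitem{LLPU} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp and D.~Ullman, Richman
games, in \emph{Games of No Chance}, MSRI Publications 29, 1996;
arXiv:math/9502222.

\bibitem{LG} E.~Le Gruyer, On absolutely minimizing Lipschitz extensions and
PDE $\Delta_\infty(u)=0$, \emph{NoDEA Nonlinear Differential Equations Appl.}
14 (2007), 29--55.

\bibitem{PSSW} Y.~Peres, O.~Schramm, S.~Sheffield and D.~B. Wilson, Tug-of-war
and the infinity Laplacian, \emph{J. Amer. Math. Soc.} 22 (2009), 167--210;
arXiv:math/0605002.

\end{thebibliography}

\end{document}
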